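\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\texttt{Step #1:}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

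\title{Existence, Uniqueness and Comparison Results for BSDEs with L\'evy Jumps
without Monotonicity:\\ Regularization by Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that randomness of the terminal value can replace the monotonicity (Osgood)
condition for backward SDEs with L\'evy jumps, in every dimension. The generator is the
sum of a Lipschitz part and a bounded random part which is Lipschitz only in $(z,u)$.
If the latter is merely \emph{measurable} in $y$, then adding an independent Gaussian
variable to an arbitrary terminal value yields existence, uniqueness and Lipschitz
stability, on a time interval whose length is of optimal order. If it is
\emph{continuous}, then for every time horizon, and without additional noise, the
equation is well posed for a dense $G_\delta$ set of terminal values in $L^2$. This holds
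for all such generators if and only if the L\'evy process has a Brownian part or an
infinite L\'evy measure. For these terminal values we also obtain a comparison theorem.
The main tool is a total variation estimate for the occupation measure of a Brownian
motion perturbed by an arbitrary martingale.
\end{abstract}

\noindent\textit{Keywords:} Backward stochastic differential equation; L\'evy process;
regularization by noise; generic uniqueness; comparison theorem\\
\textit{Mathematics Subject Classification:} 60H10, 60H50, 60G51

\section{Introduction}

We consider $\R^n$-valued backward stochastic differential equations (BSDEs)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s,U_s)ds-\int_t^TZ_sdW_s-\int_{]t,T]\times\R_0}U_s(x)\tilde N(ds,dx),
\end{equation}
driven by the Brownian part $W$ and the compensated jump measure $\tilde N$ of a L\'evy
process $X$ with L\'evy measure $\nu$ on $\R_0=\R\setminus\{0\}$. Our question is how much
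regularity of $f$ in $y$ is needed for \eqref{bsde} to be well posed.

\medskip
The Lipschitz theory is due to Pardoux and Peng \cite{PP} and, with jumps, to Tang and
Li \cite{TL} and Barles et al.\ \cite{BBP}. It has been extended by Mao \cite{Mao},
Pardoux \cite{Par}, Kruse and Popier \cite{KP}, Geiss and Steinicke \cite{GS}, Kremsner
and Steinicke \cite{KS}, Lai et al.\ \cite{LLF}, and many others. These works obtain
uniqueness from conditions of the type
\begin{equation}\label{osgood}
(y-y')\cdot\big(f(s,y,z,u)-f(s,y',z,u)\big)\le\alpha(s)\rho(|y-y'|^2),
\qquad\int_{0^+}\frac{dx}{\rho(x)}=\infty .
\end{equation}
This is a uniqueness condition for ordinary differential equations. Some condition of this
kind is unavoidable if \emph{all} terminal values are admitted, because \eqref{bsde}
contains such equations as special cases.

For forward equations, noise removes the obstacle: by the theorems of Zvonkin \cite{Zv}
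and Veretennikov \cite{Ver}, a bounded measurable drift is allowed. In a BSDE, however,
the noise coefficient is one of the unknowns. A competing solution may have an arbitrary
martingale part, degenerate or purely discontinuous, and need not have a density.
We show that regularization by noise takes place nevertheless. Throughout, $f=b+g$, where
$g$ is Lipschitz, and $b$ is bounded by $K$ and Lipschitz in $(z,u)$. Both may be random.

\medskip
Our first main result, Theorem \ref{noise}, is a backward counterpart of the
Zvonkin--Veretennikov theorem. Let $b$ be \emph{only measurable} in $y$, let $\xi\in L^2$
be arbitrary, and let $B$ be an independent Brownian motion. If $L$ denotes the Lipschitz
constant and
$$T\,(K^2/\kappa^2+L+L^2)\le c_n,$$
then the BSDE with terminal value $\xi+\kappa B_T$ has exactly one solution. This solution
obeys the same stability estimate as in the Lipschitz theory. For $L=0$ the restriction on
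$T$ is optimal up to the value of $c_n$.

\medskip
The second main result, Theorem \ref{generic}, concerns equation \eqref{bsde} itself, with
no additional noise and no restriction on $T$:
\begin{quote}
\emph{If $X$ has a Brownian part or $\nu(\R_0)=\infty$, then for every such $f$ which is
uniformly continuous on bounded sets, \eqref{bsde} is well posed for a dense $G_\delta$ set
of terminal values $\xi\in L^2$. For every other L\'evy process this statement is false.}
\end{quote}
So condition \eqref{osgood} is needed only on a meagre set of terminal values. The result
covers all generators which are Lipschitz in $(z,u)$ and uniformly continuous in $y$,
whatever their modulus of continuity. It also shows a qualitative difference between an
infinite L\'evy measure and the finite ones used to approximate it in \cite{GS}.
As a third result, Theorem \ref{comparison} extends the comparison theorem of \cite{GS}
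to these terminal values.

\medskip
We are not aware of an earlier uniqueness theorem for BSDEs with a general measurable
dependence on $y$, or of a genericity theorem in the terminal value for a fixed continuous
system. The closest results known to us are the following. For $n=1$ and Brownian noise,
continuous generators give minimal and maximal solutions \cite{LSM}, which may differ
\cite{JP}. Generic uniqueness with respect to the \emph{generator} was shown by Bahlali et
al.\ \cite{BMO}, where the Lipschitz generators provide the dense set, and by Jia
\cite{Jia} for the scalar family $f+c$, $c\in\R$. Bahlali et al.\ \cite{BEO} treat scalar
generators $\phi(y)|z|^2$ with measurable $\phi$, which a change of variables removes.
That non-degenerate data can restore uniqueness is known for certain scalar parabolic
equations with a discontinuous nonlinearity, see Feireisl and Norbury \cite{FN}.

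\medskip
The proofs rest on Proposition \ref{occupation}: adding an arbitrary martingale to a
Brownian motion changes its occupation measure, in total variation, by at most a constant
times the $L^2$-norm of the martingale. We prove this with inf- and sup-convolutions in the
spirit of Lasry and Lions \cite{LL}, and with a Jacobian argument reminiscent of the
Aleksandrov--Krylov estimate \cite{Kry}. We also use an inequality of Davie \cite{Dav}. A
decoupling field as in Ma et al.\ \cite{MPY} takes the role of Zvonkin's transformation.

\medskip
Section \ref{sec2} fixes the notation. Section \ref{sec3} states the theorems and proves
the comparison result. Section \ref{sec4} leads from the occupation estimate to the
a-priori estimate, and Section \ref{sec5} proves the two main theorems. The results quoted
from the literature are collected in the appendix.

\section{Setting}\label{sec2}

Let $X=(X_t)_{t\in[0,T]}$ be a real c\`adl\`ag L\'evy process with Gaussian coefficient
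$\sigma\ge0$ and L\'evy measure $\nu$. Its augmented filtration is $\FF=(\cF_t)$, and $\cP$
is the $\FF$-predictable $\sigma$-algebra. Let $B$ be an $n$-dimensional Brownian motion
independent of $X$, and let $\GG=(\cG_t)$ be the augmented filtration of $(X,B)$.

In Theorem \ref{noise} and Section \ref{sec4} we allow $\cF_0=\cG_0$ to contain an initial
$\sigma$-algebra independent of $(X,B)$. These results then apply on every subinterval
$[s,s']$, with the filtration $(\cG_s\vee\cF_r)_{r\ge s}$ in the role of $\FF$ and with
$B-B_s$ in the role of $B$.

\medskip\noindent{\bf Notation}
\begin{itemize}
\item $\cH:=\R^n\times L^2(\nu;\R^n)$, where the first factor is omitted if $\sigma=0$.
We write $v=(z,u)$, $V=(Z,U)$ and $\int V dM:=\int ZdW+\int U d\tilde N$.

\item For a process, $\|\cdot\|$ is the norm of $L^2(\PP\otimes dt)$. For a random
variable, $\|\cdot\|_2$ is the norm of $L^2(\PP)$. We put $\E_t:=\E[\,\cdot\,|\cG_t]$ and
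$\|\cdot\|_{(t)}:=(\E_t|\cdot|^2)^{1/2}$.

\item $P_t$ is the heat semigroup of $B$. The operator $\sE_t$ integrates out the increments
of $X$ after time $t$. For an $\cF_T$-measurable random function $\psi$ on $\R^n$ we thus
have $\E_t\psi(p+B_{t+h}-B_t)=\sE_tP_h\psi(p)$.

\item A {\bf triple} $\Theta=(Y,V,R)$ consists of a $\GG$-adapted c\`adl\`ag process $Y$ and
$\GG$-predictable processes $V$ and $R$, with values in $\R^n$, $\cH$ and $\R^{n\times n}$,
such that
$$\tn{\Theta}^2:=\E\sup_t|Y_t|^2+\|V\|^2+\|R\|^2<\infty$$
and, for some progressive $e$ with $\|e\|<\infty$,
\begin{equation}\label{triple}
Y_t=Y_T+\int_t^T\big(f(s,Y_s,V_s)+e_s\big)ds-\int_t^TV_sdM_s-\int_t^TR_sdB_s .
\end{equation}
We call $e$ the {\bf residual}, and $\cM:=\int VdM+\int RdB$ the martingale part.
An {\bf $\FF$-triple} is an $\FF$-adapted triple; then $R=0$.

\item The {\bf defect} of $\Theta$ for a terminal value $\zeta\in L^2$ is
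$$d(\Theta;\zeta):=\big(\|Y_T-\zeta\|_2^2+T\|e\|^2\big)^{1/2}.$$
A {\bf solution} to $(\zeta,f)$ is a triple with defect zero. The solutions to
\eqref{bsde} are the $\FF$-triples with $d(\Theta;\xi)=0$.

\item We call \eqref{bsde} {\bf well posed} at $\xi\in L^2(\cF_T)$ if it has a solution
$\Theta$, and $\tn{\Theta^k-\Theta}\to0$ for all $\FF$-triples with $d(\Theta^k;\xi)\to0$.
This includes uniqueness, stability in the terminal value and the generator, and the
convergence of every approximation scheme whose defect tends to zero.
\end{itemize}

\section{Main Results}\label{sec3}

We consider generators $f=b+g$ with the following properties.
\begin{enumerate}[label={(A\,\arabic*)}]
\item\label{A1} The maps $b,g:\Omega\times[0,T]\times\R^n\times\cH\to\R^n$ are
$\cP\otimes\mathcal B(\R^n\times\cH)$-measurable, and $\|g(\cdot,0,0)\|<\infty$.
\item\label{A2} There are constants $K>0$ and $L\ge0$ such that $|b|\le K$ and
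\begin{align*}
|b(s,y,v)-b(s,y,v')|&\le L|v-v'|,\\
|g(s,y,v)-g(s,y',v')|&\le L(|y-y'|+|v-v'|).
\end{align*}
\end{enumerate}
Note that $f$ depends neither on $B$ nor on $R$, and that no regularity of $b$ in $y$ is
assumed.

\begin{thm}\label{noise}
There are constants $c_n,C_n>0$, depending only on $n$, with the following property.
Assume \ref{A1}, \ref{A2}, let $\xi\in L^2(\cF_T)$, and let $\kappa>0$ satisfy
\begin{equation}\label{small}
T\,(K^2/\kappa^2+L+L^2)\le c_n .
\end{equation}
Then $(\xi+\kappa B_T,f)$ has a unique solution $\Theta$, and for every triple $\Theta'$,
\begin{equation}\label{stab}
\tn{\Theta'-\Theta}\le C_n\,d(\Theta';\xi+\kappa B_T).
\end{equation}
\end{thm}

\begin{rem}
For $L=0$ and $T>2\kappa^2/K^2$ there may be no solution. By scaling, take $K=\kappa=1$. Let
$n=1$, $\xi=0$, $g=0$, and $b(y)=\one_{\{y<0\}}-\one_{\{y\ge0\}}$. Put
$$\phi(x):=\int_0^{x\vee0}(r\wedge1)dr,\qquad\bar Y_t:=\phi\big(B_t+1-(T-t)/2\big).$$
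Then $\bar Y\ge0$, $\bar Y_T\ge B_T$, and the drift of $\bar Y$ is at most $1$. A solution
$Y$ has drift $1$ on $\{Y>\bar Y\}$. So $(Y-\bar Y)_+$ is a submartingale vanishing at $T$,
and $Y\le\bar Y$. Together with the symmetric lower bound, this gives $Y_t=0$ as long as
$|B_t|<(T-t)/2-1$. For $T>2$ this contradicts $b(0)\ne0$.
\end{rem}

For the next two results $\cF_0$ is trivial, and we add a continuity assumption.
\begin{enumerate}[label={(A\,\arabic*)},start=3]
\item\label{A3} For all $(\omega,s)$, the map $(y,v)\mapsto b(\omega,s,y,v)$ is uniformly
continuous on bounded sets.
\end{enumerate}
If $b$ depends on $u$ only through finitely many integrals $\int u\gamma\,d\nu$, then
\ref{A3} just means continuity in $y$.

\begin{thm}\label{generic}
Let $T>0$ and $n\ge1$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item Let $\sigma>0$ or $\nu(\R_0)=\infty$. For every $f$ satisfying \ref{A1}--\ref{A3}, the
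terminal values at which \eqref{bsde} is well posed form a dense $G_\delta$ subset of
$L^2(\cF_T;\R^n)$.
\item Let $\sigma=0$ and $\nu(\R_0)<\infty$. Then there is an $f$ satisfying
\ref{A1}--\ref{A3} such that \eqref{bsde} has infinitely many solutions for all $\xi$ in a
nonempty open subset of $L^2(\cF_T;\R^n)$.
\end{enumerate}
\end{thm}

\begin{rem}
Let $f$ be predictable, Lipschitz in $v$ and uniformly continuous in $y$, uniformly in the
other variables, with $\|f(\cdot,0,0)\|<\infty$. Then \ref{A1}--\ref{A3} hold: take for $g$
a mollification of $f$ in $y$. Theorem \ref{generic} complements, but does not contain,
\cite[Theorem 3.1]{GS}. That theorem covers all terminal values under \eqref{osgood}, and it
allows unbounded coefficients in the growth condition.
\end{rem}

In dimension one, well-posedness of one of two equations suffices for comparison.

\begin{thm}\label{comparison}
Let $n=1$, let $f$ satisfy \ref{A1}--\ref{A3} and
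\begin{equation}\label{gamma}
f(s,y,z,u)-f(s,y,z,u')\le\int_{\R_0}(u'-u)\,d\nu\quad\text{whenever }u\le u'.
\tag{A\,$\gamma$}
\end{equation}
Assume that \eqref{bsde} is well posed at $\xi$, with solution $(Y,V)$. Let $(Y',V')$ be any
$\FF$-adapted solution to $(\xi',f')$, where $f'$ satisfies \ref{A1} and \ref{A2}. If
$\xi\le\xi'$ and $f\le f'$, then $Y\le Y'$. If $\xi\ge\xi'$ and $f\ge f'$, then $Y\ge Y'$.
\end{thm}

\begin{proof}
For $j>L$ put $f_j(s,y,v):=\inf_{y'}\{f(s,y',v)+j|y-y'|\}$. This generator is Lipschitz,
satisfies \eqref{gamma}, and $f-2K\le f_j\le f$. Only points with $|y-y'|\le2K/(j-L)$
contribute to the infimum. By \ref{A3}, $f_j\to f$ uniformly on bounded sets, for each
$(\omega,s)$.

The solutions $(Y^j,V^j)$ to $(\xi,f_j)$ are bounded in $L^2$ by Lemma \ref{elem}(a) below.
Hence their residuals $(f_j-f)(\cdot,Y^j,V^j)$ tend to zero in $L^2$, and $Y^j\to Y$ by
well-posedness. The pair $(Y',V')$ solves the BSDE with the Lipschitz generator
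$f_j+(f'-f_j)(\cdot,Y',V')\ge f_j$. Theorem \ref{lipcomp} gives $Y^j\le Y'$, and so
$Y\le Y'$. For the second claim use sup-convolutions.
\end{proof}

\section{Auxiliary Results}\label{sec4}

We begin with two estimates which use nothing about $b$ except its boundedness, that is,
\begin{equation}\label{crude}
|f(s,y,v)-f(s,y',v')|\le2K+L(|y-y'|+|v-v'|).
\end{equation}
When we work on an interval $[s,s']$, we write $\tau:=s'-s$ and
$\bar e:=(\E_s\int_s^{s'}|e_r|^2dr)^{1/2}$, and martingale parts start from zero at time $s$.

\begin{lemma}\label{elem}
Assume \ref{A1} and \ref{A2}.
\begin{enumerate}[label=(\alph*)]
\item There is a $C$, depending on $T$, $K$, $L$ and $\|g(\cdot,0,0)\|$, such that all
triples with defect at most $d$ for $\zeta$ satisfy $\tn\Theta\le C(1+\|\zeta\|_2+d)$ and
$$\tn{\Theta-\Theta'}^2\le C\big(d^2+\|Y-Y'\|+\|Y-Y'\|^2\big).$$
\item Let $K,L\le\eps\le1/4$ and $\tau\le1$. On $[s,s']$, let $\Theta$ have residual $0$ and
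let $\Theta'$ have residual $e$. Put $\Xi:=Y'_{s'}-Y_{s'}$ and
$$\varrho:=\Big\|\int_s^{s'}|f(r,Y'_r,V'_r)+e_r-f(r,Y_r,V_r)|\,dr\Big\|_{(s)}.$$
Then, for $r\in[s,s']$,
\begin{gather*}
\|Y'_r-Y_r\|_{(s)}\le\|\Xi\|_{(s)}+\varrho,\qquad
\|\cM'_{s'}-\cM_{s'}\|_{(s)}\le\|\Xi-\E_s\Xi\|_{(s)}+\varrho,\\
\varrho\le4\eps\tau+4\eps\sqrt\tau\,\|\Xi\|_{(s)}+2\sqrt\tau\,\bar e .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows in the usual way from It\^o's formula for $|Y|^2$ and $|Y-Y'|^2$, from
\eqref{crude}, and from the Burkholder--Davis--Gundy inequality. In (b), the first two
inequalities follow by taking conditional expectations in \eqref{triple}. Inserting them into
\eqref{crude} gives
$\varrho\le2\eps\tau+\eps(\tau+\sqrt\tau)(\|\Xi\|_{(s)}+\varrho)+\sqrt\tau\,\bar e$, which
implies the third.
\end{proof}

In the rest of this section, $C$ denotes constants which depend only on $n$. The next
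proposition is the key estimate. The martingale in it may jump and may cancel $B$, and it may
be correlated with the random function $\phi$.

\begin{prop}\label{occupation}
Let $\phi:\Omega\times[0,\tau]\times\R^n\to[-1,1]$ be
$\cP\otimes\mathcal B(\R^n)$-measurable. Let $\cN$ be a square integrable $\GG$-martingale
with $\cN_0=0$, and let $a$ be $\GG$-progressive with $\|a\|<\infty$. Put
$S_t:=B_t+\cN_t+\int_0^ta_rdr$. Then
$$\Big|\E_0\int_0^\tau\big(\phi(t,S_t)-\phi(t,B_t)\big)dt\Big|
\le C\sqrt\tau\Big(\|\cN_\tau\|_{(0)}+\E_0\int_0^\tau|a_t|dt\Big).$$
\end{prop}

\begin{proof}
By scaling, let $\tau=1$. In this proof $\E$ stands for $\E_0$. It suffices to show for
$0\le\phi\le1$ and $\eta\in\,]0,1]$ that
\begin{equation}\label{occ-goal}
\E\int_0^1\phi(t,B_t)dt\le\E\int_0^1\phi(t,S_t)dt+\frac{\E|\cN_1|^2}{2\eta}+C\eta
+C\,\E\int_0^1|a_t|dt .
\end{equation}
Indeed, we then apply \eqref{occ-goal} also to $1-\phi$ and optimize over $\eta$. The claim is
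trivial if $\E|\cN_1|^2>1$.

The adapted $\phi$ which are continuous in $t$ and Lipschitz in $y$, with a deterministic
constant $\ell$, are dense in $L^1$ of any finite measure on $\cP\otimes\mathcal B(\R^n)$.
Applying this to the sum of the occupation measures of $S$ and $B$, we may assume that $\phi$
is of this kind.

\step1 A backward recursion.

Let $h=1/m$, where $m\in\mathbb N$ will tend to infinity. Put $\phi_j:=\phi(jh,\cdot)$ and
$Q(x):=|x|^2/(2\eta)$. Starting from $\chi_m:=0$, we define random functions on $\R^n$ by
\begin{align*}
\chi_j^*(y)&:=\sup_p\{\chi_j(p)-Q(y-p)\},\\
\psi_j(p)&:=\inf_y\{\chi_j^*(y)+h\phi_j(y)+Q(y-p)\},\qquad
\chi_{j-1}:=\sE_{(j-1)h}P_h\psi_j .
\end{align*}
The function $\psi_j-Q$ is an infimum of affine functions, hence concave. Averaging preserves
this property, so every $Q-\chi_j$ is convex. By Fenchel duality,
$\inf_y\{\chi_j^*(y)+Q(y-p)\}=\chi_j(p)$. Therefore $\psi_j=\chi_j+h\beta_j$ with
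$0\le\beta_j\le1$, and
\begin{equation}\label{chi}
\chi_j=\sE_{jh}\sum_{i>j}hP_{(i-j)h}\beta_i,\qquad
|\nabla\chi_j|\le C,\qquad|\nabla^2\chi_j|\le C\log(2m).
\end{equation}
Inf- and sup-convolutions do not increase Lipschitz constants. So $\psi_j$ has Lipschitz
constant at most $C+h\ell$, which is at most $C+1$ for large $m$.

\step2 An upper bound for $\chi_0(0)$.

Let $\Delta$ denote increments over $[(j-1)h,jh]$, and let $A:=\int a\,dt$. For every $p$,
\begin{align*}
\psi_j(p+\Delta B)&\le\psi_j(p+\Delta B+\Delta A)+C|\Delta A|\\
&\le(\chi_j^*+h\phi_j)(S_{jh})+Q(S_{(j-1)h}-p+\Delta\cN)+C|\Delta A| .
\end{align*}
We take $\E_{(j-1)h}$ and use that $\Delta\cN$ is centered. Then we subtract
$Q(S_{(j-1)h}-p)$ and take the supremum over rational $p$. This gives
$$\chi^*_{j-1}(S_{(j-1)h})\le
\E_{(j-1)h}\big[(\chi_j^*+h\phi_j)(S_{jh})+Q(\Delta\cN)+C|\Delta A|\big].$$
Since $\chi_m^*=0$ and $\chi_0(0)\le\chi_0^*(0)$, summation and \eqref{chi} yield
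\begin{equation}\label{upper}
\sum_{j=1}^mh\,\E\beta_j(B_{jh})=\chi_0(0)\le
\sum_{j=1}^mh\,\E\phi_j(S_{jh})+\frac{\E|\cN_1|^2}{2\eta}+C\,\E\int_0^1|a_t|dt .
\end{equation}

\step3 A lower bound for $\beta_j$.

Let $\Phi_j(p):=p-\eta\nabla\chi_j(p)$ and $\Lambda:=1/\eta+C\log(2m)$. For all $x,y,p$,
\begin{align*}
\chi_j^*(y)+Q(y-p)&\ge\chi_j(p+x)-Q(y-p-x)+Q(y-p)\\
&\ge\chi_j(p)+\frac{x\cdot(y-\Phi_j(p))}{\eta}-\frac\Lambda2|x|^2 .
\end{align*}
The maximum over $x$ of the last line is $\chi_j(p)+|y-\Phi_j(p)|^2/(2\eta^2\Lambda)$. By the
definition of $\psi_j$, it follows that
\begin{equation}\label{beta}
\beta_j(p)\ge\phi_j(\Phi_j(p))-\tfrac12h\ell^2\eta^2\Lambda .
\end{equation}
The last term vanishes as $m\to\infty$.

Let $\gamma$ be the density of $B_{jh}$. The map $\Phi_j$ is smooth and at bounded distance
from the identity. Its derivative is positive semidefinite, because $Q-\chi_j$ is convex. By
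the change of variables formula, $\Phi_j$ maps the density
$\tilde\gamma:=\gamma(\Phi_j)\det\nabla\Phi_j$ to $\gamma$. (Replace $\eta$ in $\Phi_j$ by
$\eta'<\eta$ to get a diffeomorphism, and let $\eta'\uparrow\eta$.) Hence
\begin{align}
\int(\phi_j-\phi_j\circ\Phi_j)\gamma&\le\int(\tilde\gamma-\gamma)_+=\int(\gamma-\tilde\gamma)_+
\notag\\
&\le\int(1-\det\nabla\Phi_j)_+\,\gamma+\int(\gamma-\gamma\circ\Phi_j)_+
\le C\eta\int|\nabla^2\chi_j|\gamma+\frac{C\eta}{\sqrt{jh}} .\label{jac}
\end{align}
Here we used $(1-xx')_+\le(1-x)_++(1-x')_+$ for $x,x'\ge0$, and $|\Phi_j(p)-p|\le C\eta$.

\step4 We show that
\begin{equation}\label{hess}
\sum_{j=1}^mh\,\E|\nabla^2\chi_j(B_{jh})|^2\le C .
\end{equation}
By Jensen's inequality and the independence of $X$ and $B$, we may drop $\sE_{jh}$ in
\eqref{chi} and treat the $\beta_i$ as deterministic. Put $\tilde\beta(r):=P_{ih-r}\beta_i$
for $(i-1)h\le r<ih$, and $\chi(t):=\int_t^1P_{r-t}\tilde\beta(r)dr$.

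The random vector $\int_0^1\nabla\tilde\beta(r,B_r)dr$ has second moment at most $C$ by Theorem
\ref{davie}. The integrand in its martingale representation is $\nabla^2\chi(t,B_t)$. Thus
$\int_0^1\E|\nabla^2\chi(t,B_t)|^2dt\le C$. For $jh\le t<(j+1)h$ we have
$$\chi_j=P_{t-jh}\chi(t)+(t-jh)P_h\beta_{j+1},\qquad|\nabla^2P_h\beta_{j+1}|\le C/h .$$
So $\E|\nabla^2\chi_j(B_{jh})|^2\le2\E|\nabla^2\chi(t,B_t)|^2+C$, and \eqref{hess} follows.

Combining \eqref{upper}--\eqref{hess} and letting $m\to\infty$ proves \eqref{occ-goal}.
\end{proof}

For the remainder of this section we assume \ref{A1}, \ref{A2} and
\begin{equation}\label{normal}
T=\kappa=1,\qquad K,L\le\eps,\qquad b\text{ is Lipschitz in }y .
\end{equation}
Here $\eps>0$ is a small number depending only on $n$. The constants $C$ depend neither on
$\eps$ nor on the Lipschitz constant of $b$ in $y$. Let $B^{t,p}_s:=p+B_s-B_t$, and let
$\Theta^{t,p}$ be the solution on $[t,1]$ with terminal value $\xi+B_1^{t,p}$.

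\begin{lemma}\label{field}
There are $\cF_t$-measurable random maps $w(t,\cdot):\R^n\to\R^n$ such that
$Y^{t,p}_s=w(s,B^{t,p}_s)$, also for $p\in L^2(\cG_t)$, and with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $w(t,\cdot)$ is of class $C^1$, and $|\nabla w-\mathrm{Id}|\le C\eps\le1/2$.
\item For $\tau\in\,]0,1]$ there is a smooth $\cF_t$-measurable $w_\tau(t,\cdot)$ with
$$|\nabla w-\nabla w_\tau|\le C\eps\sqrt\tau,\qquad|\nabla^2w_\tau|\le C\eps\log(2/\tau),
\qquad|\nabla^3w_\tau|\le C\eps/\sqrt\tau .$$
\item Put $J_t:=\nabla w(t,B_t)$. Let $t_0\le t_1\le\dots\le1$ be stopping times with finitely
many values such that $t_{k+1}$ is $\cG_{t_k}$-measurable. Then
$\E_{t_j}\sum_{k\ge j}|J_{t_{k+1}}-J_{t_k}|^2\le C\eps^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\FF$-adapted measurable fields $w$ and $G$, not depending on $(t,p)$, with
$Y_s^{t,p}=w(s,B_s^{t,p})$ and $V^{t,p}_s=G(s,B^{t,p}_s)$. As in \cite[Theorem 4.1]{EPQ}, this
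holds because the Picard iterates have this form. Indeed, a driver $\varphi(s,B^{t,p}_s)$
produces the fields
$$p+\sE_s\Big[\xi+\int_s^1P_{r-s}\varphi(r,\cdot)(p)dr\Big]\quad\text{and}\quad
V^\xi_s+\int_s^1P_{r-s}V_s^{\varphi(r,\cdot)}(p)dr,$$
where $V^\zeta$ is the integrand in the martingale representation of $\zeta$. Consequently
$b(s,Y^{t,p}_s,V^{t,p}_s)=\beta(s,B^{t,p}_s)$ for a field $\beta$ which is independent of $B$
and bounded by $\eps$.

Fix $x\in\R^n$, and let $\Delta$ denote differences between quantities belonging to $(t,p+x)$
and to $(t,p)$. Let $\lambda^2$ be the supremum over $s$ of the essential supremum of
$|\Delta Y_s|^2+\E_s|\Delta\cM_1-\Delta\cM_s|^2$. It is finite since $f$ is Lipschitz. We apply
Theorem \ref{davie}, conditionally on $\cG_s\vee\cF_1$, to $\beta$, and \ref{A2} to $g$:
\begin{equation}\label{df}
\Big\|\int_s^{s'}\Delta f\,dr\Big\|_{(s)}\le C\eps\sqrt{s'-s}\,(|x|+\lambda).
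\end{equation}
Since $\Delta Y_1=x$, we have
\begin{equation}\label{dy}
|\Delta Y_s-x|^2+\E_s|\Delta\cM_1-\Delta\cM_s|^2=\Big\|\int_s^1\Delta f\,dr\Big\|_{(s)}^2 .
\end{equation}
For small $\eps$ it follows that $\lambda\le2|x|$. So \eqref{dy} is at most $C\eps^2|x|^2$, and
$w(t,\cdot)-\mathrm{id}$ has a $C\eps$-Lipschitz version. Random $p$ are now reached by
approximation with simple ones.

Put $w(t,p):=\xi+p$ for $t\ge1$, and $w_\tau(t,\cdot):=\sE_tP_\tau w(t+\tau,\cdot)$. By
\eqref{df}, $w-w_\tau$ is $C\eps\sqrt\tau$-Lipschitz. Hence $w$ is of class $C^1$. Moreover,
$$(w_\tau-w_{2\tau})(t,\cdot)=\sE_tP_\tau\big[(w-w_\tau)(t+\tau,\cdot)\big]$$
has second derivatives bounded by $C\eps$ and third derivatives bounded by $C\eps/\sqrt\tau$.
As $w_\tau$ is affine for $\tau\ge1$, summing over $\tau,2\tau,4\tau,\dots$ gives (ii).

Finally, take $(t,p)=(0,0)$. By \eqref{df} and \eqref{dy},
$\E_{t_j}\sum_{k\ge j}|\Delta Y_{t_{k+1}}-\Delta Y_{t_k}|^2\le C\eps^2|x|^2$. Dividing by
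$|x|^2$ and letting $x\to0$ along the coordinate axes gives (iii).
\end{proof}

Let $\Theta:=\Theta^{0,0}$, so that $Y_t=w(t,B_t)$. Let $\Theta'$ be any triple, with residual
$e$. Since $w(t,\cdot)$ is a bijection, we can define $D_t$ by
$$Y'_t=w(t,B_t+D_t),\qquad\text{so that}\qquad\tfrac12|D_t|\le|Y'_t-Y_t|\le2|D_t| .$$
The next lemma says that $D$ is almost a martingale on time steps of length $|D|^2$.

\begin{lemma}\label{onestep}
Let $s<s'=s+\tau\le1$, $\delta:=D_{s'}-D_s$ and
$\alpha:=\|J_{s'}-J_s\|_{(s)}^2+\eps\tau$. On the event $\{|D_s|\le\sqrt\tau\}$,
\begin{align}
2\sqrt\tau\,|\E_s\delta|&\le\tfrac12\|\delta\|_{(s)}^2+C\tau\alpha+C\eps^{-1}\bar e^{\,2},
\label{one-a}\\
\|Y'_{s'}-Y_{s'}-J_sD_s\|_{(s)}^2&\le C\big(\|\delta\|_{(s)}^2+\tau\alpha\big).\label{one-b}
\end{align}
\end{lemma}

\begin{proof}
Put $\Delta B:=B_{s'}-B_s$. Let $\Theta''$ be the solution $\Theta^{s,p}$ with $p=B_s+D_s$.
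Then $Y''_r=w(r,B_r+D_s)$ and $Y''_s=Y'_s$. Moreover, $\Xi:=Y'_{s'}-Y''_{s'}$ satisfies
$|\Xi|\le2|\delta|$.

\step1 For $\cG_s$-measurable $x$ with $|x|\le\sqrt\tau$ we claim that
\begin{equation}\label{shift}
\|\nabla w(s',B_{s'}+x)-J_s\|_{(s)}\le C\sqrt\alpha .
\end{equation}
Let $l(z)$ be the first order Taylor polynomial at $0$ of
$z\mapsto\nabla w_\tau(s',B_s+z)-J_s$. Its coefficients are independent of $\Delta B$. By Lemma
\ref{field}(ii),
$$|\nabla w(s',B_s+z)-J_s-l(z)|\le C\eps\big(\sqrt\tau+|z|^2/\sqrt\tau\big).$$
Since $l$ is affine, $\|l(\Delta B+x)\|_{(s)}\le C\|l(\Delta B)\|_{(s)}$. The last norm is at
most $\|J_{s'}-J_s\|_{(s)}+C\eps\sqrt\tau$, and \eqref{shift} follows.

Inequality \eqref{one-b} is a consequence of \eqref{shift} and
$$Y'_{s'}-Y_{s'}-J_sD_s=\Xi+\int_0^1\big(\nabla w(s',B_{s'}+rD_s)-J_s\big)D_s\,dr .$$

\step2 We write $Y''$ and $Y'$ as perturbations of the same Brownian motion.

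Let $\bar Y$ and $\bar V$ be obtained from $Y''$ and $V''$ by integrating out the increments of
$B$ after $s$. For $r\in[s,s']$ put
\begin{align*}
A_r&:=Y''_s+\int_s^r\bar VdM-\int_s^rg(t,\bar Y_t,\bar V_t)dt,\\
\cN''_r&:=\int_s^r(V''-\bar V)dM+\int_s^r(R''-J_s)dB,\\
a''_r&:=g(r,\bar Y_r,\bar V_r)-f(r,Y''_r,V''_r).
\end{align*}
Then $A$ is adapted to $(\cG_s\vee\cF_r)$, and
\begin{equation}\label{decomp}
Y''_r=A_r+J_s(B_r-B_s)+\cN''_r+\int_s^ra''_tdt .
\end{equation}
Since $\|Y''_r-\bar Y_r\|_{(s)}\le C\sqrt\tau$, assumption \ref{A2} gives
$$\Big\|\int_s^{s'}|a''_t|dt\Big\|_{(s)}\le C\eps\tau+\eps\sqrt\tau\,\|\cN''_{s'}\|_{(s)} .$$
Given $\cG_s\vee\cF_1$, the variable $\cN''_{s'}$ is centered and $A_{s'}$ is known. We apply
the Gaussian Poincar\'e inequality to $Y''_{s'}-J_s\Delta B$ as a function of $\Delta B$. With
\eqref{decomp} and \eqref{shift} this yields
$$\|\cN''_{s'}\|_{(s)}\le C\sqrt{\tau\alpha}+\Big\|\int_s^{s'}|a''_t|dt\Big\|_{(s)} .$$
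As $\eps\tau\le\sqrt{\tau\alpha}$, both norms are therefore at most $C\sqrt{\tau\alpha}$.

The process $Y'$ satisfies \eqref{decomp} with the same $A$, and with
$$\cN':=\cN''+\cM'-\cM'',\qquad a':=a''-\big(f(\cdot,Y',V')+e-f(\cdot,Y'',V'')\big).$$
By Lemma \ref{elem}(b), the norms $\|\cdot\|_{(s)}$ of $\cN'_{s'}$, $\int_s^{s'}|a'_t|dt$,
$Y'_r-Y''_r$ and $\cM'_{s'}-\cM''_{s'}$ are all at most $C\theta$, where
$$\theta:=\|\delta\|_{(s)}+\sqrt{\tau\alpha}+\sqrt\tau\,\bar e .$$

\step3 We apply Proposition \ref{occupation} on $[s,s']$ to the components of
$\phi(r,y):=\eps^{-1}b(r,A_{r-}+J_sy,\bar V_r)$. We do so once with $J_s^{-1}(\cN',a')$ and once
with $J_s^{-1}(\cN'',a'')$. Subtracting the results gives
$$\Big|\E_s\int_s^{s'}\big(b(r,Y'_r,\bar V_r)-b(r,Y''_r,\bar V_r)\big)dr\Big|
\le C\eps\sqrt\tau\,\theta .$$
Replacing $\bar V$ by $V'$ and by $V''$, respectively, costs at most
$\eps\sqrt\tau(\|\cN'_{s'}\|_{(s)}+\|\cN''_{s'}\|_{(s)})$. The difference of the $g$-terms
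contributes at most $C\eps\sqrt\tau\,\theta$ as well. Since $Y'_s=Y''_s$ and
$\eps\sqrt\tau\le\sqrt\alpha$, we obtain
$$|\E_s\Xi|\le C\eps\sqrt\tau\,\theta+\sqrt\tau\,\bar e
\le C\big(\sqrt\alpha\,\|\delta\|_{(s)}+\sqrt\tau\,\alpha+\sqrt\tau\,\bar e\big).$$
On the other hand, Lemma \ref{field}(ii) implies
$$|\Xi-\nabla w(s',B_{s'}+D_s)\delta|\le C\eps\big(\sqrt\tau\,|\delta|+\log(2/\tau)|\delta|^2\big).$$
Together with \eqref{shift} and $|J_s^{-1}|\le C$ this gives
$$|\E_s\delta|\le C\big(\sqrt\alpha\,\|\delta\|_{(s)}+\eps\log(2/\tau)\|\delta\|_{(s)}^2
+\sqrt\tau\,\alpha+\sqrt\tau\,\bar e\big).$$
We multiply by $2\sqrt\tau$. Since $\sqrt\tau\log(2/\tau)$ is bounded, $\eps$ is small, and
$\tau\bar e\le\tau\alpha+\eps^{-1}\bar e^{\,2}$, Young's inequality yields \eqref{one-a}.
\end{proof}

We can now prove the a-priori estimate. Its constant does not depend on the regularity of $b$
in $y$.

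\begin{prop}\label{apriori}
There are $\eps,C_n>0$, depending only on $n$, such that under \eqref{normal} every triple
satisfies $\tn{\Theta'-\Theta}\le C_n\,d$, where $d:=d(\Theta';\xi+B_1)$.
\end{prop}

\begin{proof}
\step1 A random time grid.

Fix $\mu\in\,]0,1[$ and put $t_0:=0$. Given $t_k$, let $m_k$ be the smallest integer multiple of
$\mu$ exceeding $|D_{t_k}|$. If $m_k^2\le1-t_k$, put $t_{k+1}:=t_k+m_k^2$. Otherwise stop, and
put $k^*:=k$ and $t_{k+1}:=1$. The $t_k$ take finitely many values, and $t_{k+1}$ is
$\cG_{t_k}$-measurable. So Lemma \ref{onestep} applies on each $[t_k,t_{k+1}]$ with $k<k^*$, with
$\sqrt\tau=m_k$. We attach the index $k$ to the quantities $\tau,\delta,\alpha,\bar e,\varrho$ of
this interval.

On the last interval $\tau_{k^*}\le\sqrt{\tau_{k^*}}\le m_{k^*}$. Put
$\Lambda:=\|Y'_1-Y_1\|_{(t_{k^*})}+\bar e_{k^*}$. Lemma \ref{elem}(b) gives
$m_{k^*}\le\mu+|D_{t_{k^*}}|\le\mu+C\eps m_{k^*}+C\Lambda$. Hence
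\begin{equation}\label{last}
\E m_{k^*}^2\le C(d^2+\mu^2).
\end{equation}

\step2 The estimate on the grid. Put
$$\mathsf S:=\E\max_{k\le k^*}m_k^2,\qquad\mathsf Q:=\E\sum_{k<k^*}|\delta_k|^2,\qquad
\mathsf H:=2\,\E\sum_{k<k^*}m_k|\E_{t_k}\delta_k| .$$
These numbers are finite. By Lemma \ref{field}(iii), $\E_{t_j}\sum_{j\le k<k^*}\alpha_k\le C\eps$.
Summation by parts against the running maximum of $m_k^2$ therefore gives
\begin{equation}\label{carleson}
\E\sum_{k<k^*}m_k^2\alpha_k\le C\eps\,\mathsf S .
\end{equation}
Thus, by \eqref{one-a},
$$\mathsf H\le\tfrac12\mathsf Q+C\eps\,\mathsf S+C\eps^{-1}d^2 .$$
Next we use the identity
$$|D_{t_j}|^2+\sum_{j\le k<k^*}|\delta_k|^2=|D_{t_{k^*}}|^2-2\sum_{j\le k<k^*}D_{t_k}\cdot\delta_k .$$
Taking expectations for $j=0$ gives $\mathsf Q\le\E m_{k^*}^2+\mathsf H$. Taking the maximum over
$j$ and applying Davis' inequality to the martingale
$\sum_kD_{t_k}\cdot(\delta_k-\E_{t_k}\delta_k)$ gives
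$$\mathsf S\le C\big(\mu^2+\E m_{k^*}^2+\mathsf H+\sqrt{\mathsf S\mathsf Q}\,\big).$$
The three inequalities and \eqref{last} imply
$\mathsf S+\mathsf Q\le C\eps\,\mathsf S+C\eps^{-1}(d^2+\mu^2)$. We now fix $\eps$ so small that
the first term is absorbed. From here on $C$ may depend on this $\eps$, and
$$\mathsf S+\mathsf Q\le C(d^2+\mu^2).$$

\step3 We apply Lemma \ref{elem}(b) to $\Theta$ and $\Theta'$ on each grid interval. For $k<k^*$
we use $\tau_k=m_k^2$ and $\|Y'_{t_{k+1}}-Y_{t_{k+1}}\|_{(t_k)}\le2(m_k+\|\delta_k\|_{(t_k)})$.
With \eqref{one-b} we get
$$\varrho_k^2+\E_{t_k}\big|(\cM'-\cM)_{t_{k+1}}-(\cM'-\cM)_{t_k}\big|^2
\le C\big(\E_{t_k}|\delta_k|^2+m_k^2\alpha_k+\bar e_k^{\,2}\big).$$
For $k=k^*$ the left side is at most $C(m_{k^*}^2+\Lambda^2)$. By \eqref{carleson} and Step 2,
$$\E\sum_{k\le k^*}\varrho_k^2+\E|\cM'_1-\cM_1|^2\le C(d^2+\mu^2).$$
Between $t_k$ and $t_{k+1}$, the difference $|Y'-Y|$ is at most $2m_k+2\sup|\cM'-\cM|$ plus the
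integral appearing in $\varrho_k$. Doob's inequality now yields
$\tn{\Theta'-\Theta}^2\le C(d^2+\mu^2)$. Let $\mu\to0$.
\end{proof}

\section{Proofs of Theorems \ref{noise} and \ref{generic}}\label{sec5}

\subsection{Proof of Theorem \ref{noise}}

\step1 Normalization and approximation.

We replace $Y_t$ by $Y_{Tt}/(\kappa\sqrt T)$, $X_t$ by $X_{Tt}$, and $B_t$ by $B_{Tt}/\sqrt T$.
Then $K$ becomes $K\sqrt T/\kappa$, and $L$ becomes $L\max(T,\sqrt T)$. For small $c_n$ we may
thus assume $T=\kappa=1$ and $K,L\le\eps$, and also $4C_nL\le1$.

Let $\mathcal C$ be the set of $L$-Lipschitz maps $\cH\to\R^n$ bounded by $K$. With uniform
convergence on compact sets it is compact, convex and metrizable. We regard $b$ as a measurable
map from $\Omega\times[0,1]\times\R^n$ to $\mathcal C$. Let $\mu_0$ be the product of $\PP$, the
Lebesgue measure on $[0,1]$ and the standard Gaussian measure. Let $\mu\ge\mu_0$ be any finite
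measure on $\cP\otimes\mathcal B(\R^n)$.

We approximate $b$ in $\mu$-measure by simple functions $\sum_i\one_{A_i}b_i$ with
$b_i\in\mathcal C$. Then we approximate the vector $(\one_{A_i})_i$ in $L^1(\mu)$ by predictable
functions which are Lipschitz in $y$, and project these onto the simplex. This yields
$\mathcal C$-valued $b^j$, Lipschitz in $y$, with $b^j\to b$ in $\mu$-measure. Let $\Theta^j$ be
the solution to $(\xi+B_1,b^j+g)$.

\step2 Existence.

The $\Theta^j$ are bounded by Lemma \ref{elem}(a). By Lemma \ref{field}(i), the conditional law of
$Y^j_t$ given $\cF_1$ has a density bounded by $Ct^{-n/2}$. So the occupation measures of the $Y^j$
are uniformly absolutely continuous with respect to $\mu_0$. The law of a single $\cH$-valued
process $V^\circ$ under $\PP\otimes dt$ is tight. Therefore
$$\epsilon_j(V^\circ):=\sup_i\|(b^j-b)(\cdot,Y^i,V^\circ)\|\to0\quad\text{as }j\to\infty .$$
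For the generator $b^j+g$, the triple $\Theta^i$ has the residual $(b^i-b^j)(\cdot,Y^i,V^i)$.
Hence, by Proposition \ref{apriori}, for every $l$,
$$\tn{\Theta^i-\Theta^j}\le C_n\big(\epsilon_i(V^l)+\epsilon_j(V^l)+2L\|V^i-V^l\|\big).$$
Let $i,j\to\infty$ and then $l\to\infty$. We see that the finite number
$\limsup_{i,j}\tn{\Theta^i-\Theta^j}$ is at most half of itself. So $\Theta^j$ converges to some
$(Y,V,R)$, and $Y$ inherits the bound on the conditional densities. For every $j$,
\begin{align*}
\|b^i(\cdot,Y^i,V^i)-b(\cdot,Y,V)\|\le{}&L\|V^i-V\|+\epsilon_i(V)+\epsilon_j(V)\\
&+\|b^j(\cdot,Y^i,V)-b^j(\cdot,Y,V)\|+\|(b^j-b)(\cdot,Y,V)\| .
\end{align*}
Letting $i\to\infty$ and then $j\to\infty$ shows that $\Theta:=(Y,V,R)$ is a solution.

\step3 Stability and uniqueness.

Given finitely many triples, we add their occupation measures to $\mu_0$ to form $\mu$. Their
residuals for $b^j+g$ then converge in $L^2$ to their residuals for $f$. So Proposition
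\ref{apriori} gives \eqref{stab} for these triples, with the solution $\Theta$ constructed from
this $\mu$. Applied to two solutions, this proves uniqueness. In particular $\Theta$ does not depend
on $\mu$, and \eqref{stab} holds for all triples. \qed

\begin{rem}\label{onto}
For $p\in L^2(\cF_0)$, let $Y_0(p)$ be the initial value of the solution with terminal value
$\xi+p+\kappa B_T$. By Lemma \ref{field}(i) and Step 2, the map $p\mapsto Y_0(p)-p$ is a
contraction of $L^2(\cF_0)$. Hence every initial value in $L^2(\cF_0)$ is attained for a suitable
$p$.
\end{rem}

\subsection{Proof of Theorem \ref{generic}}

We first prove (i). The plan is to approximate a given terminal value by one to which Theorem
\ref{noise} applies on each interval of a fine grid, and then to simulate $B$ by means of $X$.
Constants may now depend on $n$, $T$, $K$ and $L$. By Proposition \ref{atoms}, the law of the
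increment path of $X$ on any interval has no atoms.

\step1 The Baire argument.

Every $\xi\in L^2(\cF_T)$ admits $\FF$-triples with $Y_T=\xi$ whose residuals are bounded by $2K$ and
arbitrarily small in $L^2$. Indeed, solve the BSDE with $b$ mollified in $y$. The solutions are
bounded by Lemma \ref{elem}(a), and by \ref{A3} the mollifications converge uniformly on bounded sets,
for each $(\omega,s)$. Put
$$\osc(\xi):=\inf_{d>0}\ \sup\big\{\|Y-Y'\|:\ \Theta,\Theta'\text{ are $\FF$-triples with defect}<d
\text{ for }\xi\big\}.$$
This function is upper semicontinuous. If $\osc(\xi)=0$, then by Lemma \ref{elem}(a) all sequences of
$\FF$-triples with defect tending to zero converge to a common limit. This limit is a solution since
$f$ is continuous. So \eqref{bsde} is well posed at $\xi$, and the converse is clear. By Baire's theorem
it remains to show that the open sets $\{\osc<1/j\}$ are dense.

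\step2 Steering.

Fix $\xi\in L^2(\cF_T)$ and $\vartheta\in\,]0,1[$. Let $h=T/m<1$ be small, $t_i:=ih$ and
$\kappa^2:=2hK^2/c_n$. Then \eqref{small} holds on intervals of length $h$. We construct a triple
$\Theta$ with residual zero such that
\begin{equation}\label{chain}
Y_{t_{i+1}}-\kappa(B_{t_{i+1}}-B_{t_i})\text{ is }\cG_{t_i}\vee\cF_{t_{i+1}}\text{-measurable for all }i,
\end{equation}
and $\|Y_T-\xi\|_2^2\le C\vartheta+o(1)$ as $h\to0$. Since the forward dynamics may be unstable, we hold
$Y$ near a reference process by martingale corrections which fail only with small probability.

Let $(Y^0,V^0)$ be an $\FF$-triple with $Y^0_T=\xi$ and with residual $e^0$, where $|e^0|\le2K$ and
$\|e^0\|\le\vartheta$. Choose events $A_i$ of probability $\vartheta h$ which are determined by the
increments of $X$ on $[t_i,t_i+h^2]$. Put $F_i:=\bigcap_{j<i}A_j^c$, so that $\PP(F_i^c)\le\vartheta T$.

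We write $\Delta:=Y-Y^0$ and start with $\Delta_0:=0$. Given $Y$ on $[0,t_i]$, put
$$c_i: =\one_{F_i}\,(\Delta_{t_i}-\kappa B_{t_i})\Big(\frac{\one_{A_i}}{\vartheta h}-1\Big).$$
By Remark \ref{onto}, there is a $q_i\in L^2(\cG_{t_i})$ such that the solution on $[t_i,t_{i+1}]$ with
the terminal value given by
$$\Delta_{t_{i+1}}=\Delta_{t_i}+q_i+c_i+\kappa(B_{t_{i+1}}-B_{t_i})$$
starts at $Y_{t_i}$. This defines $\Theta$, and \eqref{chain} holds. Note that $\E_{t_i}c_i=0$, and that
$\Delta_{t_{i+1}}=\kappa B_{t_{i+1}}+q_i$ on $F_{i+1}$. Put
$$\Gamma:=f(\cdot,Y,V)-f(\cdot,Y^0,V^0)-e^0,\qquad
\varrho_i:=\Big\|\int_{t_i}^{t_{i+1}}|\Gamma_s|ds\Big\|_{(t_i)},\qquad\varrho_{-1}:=0 .$$
Then $q_i=-\E_{t_i}\int_{t_i}^{t_{i+1}}\Gamma_sds$. Hence
\begin{equation}\label{qc}
|q_i|\le\varrho_i,\qquad\|c_i\|_{(t_i)}\le\one_{F_i}\,\varrho_{i-1}/\sqrt{\vartheta h}.
\end{equation}
The martingale part of $\Delta$ over $[t_i,t_{i+1}]$ is the sum of $c_i$, of $\kappa(B_{t_{i+1}}-B_{t_i})$,
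and of the centered integral of $\Gamma$. The integrand of $c_i$ vanishes after $t_i+h^2$. So, for
$s\in[t_i,t_{i+1}]$,
\begin{gather*}
\Big\|\int_{t_i}^{t_{i+1}}|V_r-V_r^0|dr\Big\|_{(t_i)}\le h\|c_i\|_{(t_i)}+\sqrt h\,\varrho_i,\\
\|\Delta_s\|_{(t_i)}\le|\Delta_{t_i}|+\|c_i\|_{(t_i)}+Ch+2\varrho_i .
\end{gather*}
Let $\varpi:=|b(\cdot,Y,V^0)-b(\cdot,Y^0,V^0)|+|e^0|\le4K$. Since
$|\Gamma|\le\varpi+L|\Delta|+2L|V-V^0|$, we obtain for small $h$
\begin{equation}\label{rho}
\varrho_i^2\le Ch\,\E_{t_i}\int_{t_i}^{t_{i+1}}\varpi_s^2ds
+Ch^2\big(|\Delta_{t_i}|^2+\|c_i\|_{(t_i)}^2+h^2\big).
\end{equation}
Put $r_i:=\E[\one_{F_i}\varrho_i^2]$. On $F_i$ we have $|\Delta_{t_i}|\le\kappa|B_{t_i}|+\varrho_{i-1}$.
If $h/\vartheta$ is small, \eqref{qc} and \eqref{rho} therefore give
\begin{equation}\label{rec}
r_i\le Ch\,\E\Big[\one_{F_i}\int_{t_i}^{t_{i+1}}\varpi_s^2ds\Big]+Ch^3+\tfrac12r_{i-1}.
\end{equation}
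First, this shows $r_i\le Ch^2$, and hence $\E[\one_{F_i}|\Delta_s|^2]\le Ch/\vartheta$ on $[t_i,t_{i+1}]$.
By the continuity and boundedness of $b$, it follows that
$$\sum_i\E\Big[\one_{F_i}\int_{t_i}^{t_{i+1}}\varpi_s^2ds\Big]\le2\|e^0\|^2+o(1).$$
Summing \eqref{rec} and using \eqref{qc}, we get
$$h^{-1}\sum_ir_i\le C\vartheta^2+o(1),\qquad\sum_i\E|c_i|^2\le C\vartheta+o(1).$$
On $F_i^c$ we have $c_i=0$, so \eqref{rho} gives
$\E[\one_{F_i^c}\varrho_i^2]\le Ch^2(\vartheta+\E|\Delta_{t_i}|^2)$. Now
$\Delta_{t_k}=\kappa B_{t_k}+\sum_{i<k}(c_i+q_i)$, and the $c_i$ are orthogonal. Thus
$$\E|\Delta_{t_k}|^2\le C\vartheta+o(1)+Ch\sum_{i<k}\E|\Delta_{t_i}|^2 .$$
Gronwall's lemma yields $\|Y_T-\xi\|_2^2\le C\vartheta+o(1)$.

We fix $\vartheta$, and then $h$, so small that $\zeta:=Y_T$ is as close to $\xi$ as we wish. It remains to
find $\xi_k\in L^2(\cF_T)$ with
\begin{equation}\label{goal}
\|\xi_k-\xi\|_2\to\|\zeta-\xi\|_2\qquad\text{and}\qquad\osc(\xi_k)\to0 .
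\end{equation}

\step3 Simulating $B$.

For $k\ge2$ let $s_j:=jT/k$, $I_j:=\,]s_j-T/k^2,s_j]$ and $I:=\bigcup_{j=1}^kI_j$. The set $I$ has length
$T/k$. By Proposition \ref{atoms}, there is an isomorphism $\iota$, modulo null sets, from the law of
$B_{s_j}-B_{s_{j-1}}$ to the law of the increment path of $X$ on $I_j$. Let $X^k$ have the same increments as
$X$ outside $I$, and the increment path $\iota(B_{s_j}-B_{s_{j-1}})$ on $I_j$.

Then $X^k$ has the law of $X$, and $\sup_t|X^k_t-X_t|\to0$ in probability. Let $\FF^k=(\cF^k_t)$ be its
filtration. We have $\cF^k_t\subseteq\cG_t$ for $t\notin I$ and for $t=s_j$. The increments of $X^k$ after
$s_j$ are independent of $\cG_{s_j}$, and $B_{s_j}$ is $\cF^k_{s_j}$-measurable. We note two consequences.
\begin{enumerate}[label=(\alph*)]
\item $\Phi(X^k)\to\Phi(X)$ in probability, for every measurable $\Phi$ with values in a separable metric
space. This follows from Lusin's theorem, since all the laws coincide.
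\item Every element of $L^2(\cG_t)$ is an $L^2$-limit of $\cF^k_t$-measurable variables. It suffices to
check this for products $\Phi(X)\Psi(B)$ of bounded functionals of the paths up to time $t$, with $\Psi$
continuous. For these, replace $X$ by $X^k$, and $B$ by the interpolation of its values at the points
$s_j\le t$.
\end{enumerate}
By (b) there are $\xi_k=\xi_k(X)\in L^2(\cF_T)$ with $\xi_k(X^k)\to\zeta$ in $L^2$. By (a),
$\|\xi_k-\xi\|_2=\|\xi_k(X^k)-\xi(X^k)\|_2\to\|\zeta-\xi\|_2$.

\step4 We show that $\osc(\xi_k)\to0$.

For each $k$ take any $\FF$-triple with defect at most $1/k$ for $\xi_k$. Substitute $X^k$ for $X$ in this
triple, in its residual, in $f$ and in $M$. Denote the results by $(Y^k,V^k)$, $e^k$, $f^k=b^k+g^k$ and $M^k$.
The substitution preserves distances. It is therefore enough to prove that $\|Y^k-Y\|\to0$, where
$\Theta=(Y,V,R)$ is the triple from Step 2.

The processes $\varphi^k:=f^k(\cdot,Y^k,V^k)+e^k$ are bounded in $L^2$ by Lemma \ref{elem}(a), so
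$\|\int_I|\varphi^k_s|ds\|_2\to0$. Outside $I$ they are $\GG$-adapted. Hence
$$\hat Y^k_t:=\E_t\Big[Y^k_T+\int_t^T\one_{I^c}(s)\varphi^k_s\,ds\Big]$$
defines a triple $\hat\Theta^k=(\hat Y^k,\hat V^k,\hat R^k)$, with $\hat Y^k_T\to\zeta$ and with residual
$\hat e^k=\one_{I^c}\varphi^k-f(\cdot,\hat Y^k,\hat V^k)$.

At the points $s_j$ we have $\|\hat Y^k_{s_j}-Y^k_{s_j}\|_2\le\|\int_I|\varphi^k_s|ds\|_2$. Each of the two
processes differs by $O(k^{-1/2})$ in the norm $\|\cdot\|$ from the step process of its values at these points.
Thus
\begin{equation}\label{hatY}
\|\hat Y^k-Y^k\|\to0 .
\end{equation}

Let $\Pi_k$ be the orthogonal projection of $L^2(\PP\otimes dt;\cH)$ onto the $\FF^k$-predictable processes
which vanish on $I$. Such processes $V^\circ$ are $\GG$-predictable and satisfy
$\int V^\circ dM=\int V^\circ dM^k$. We multiply the identity
$$\hat Y^k_0+\int_0^T\hat V^kdM+\int_0^T\hat R^kdB=Y^k_0+\int_0^TV^kdM^k-\int_I\varphi^k_sds$$
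by $\int_0^TV^\circ dM$ and take expectations. This shows that $\|\Pi_k\hat V^k-\one_{I^c}V^k\|\to0$. Moreover,
$\Pi_kV\to V$, as one sees from (b) for simple processes. Let $\|\cdot\|_{[i]}$ and $\tn\cdot_{[i]}$ be the
norms restricted to $[t_i,t_{i+1}]$. Since $\Pi_k$ commutes with this restriction,
\begin{equation}\label{hatV}
\|\one_{I^c}V^k-V\|_{[i]}\le\|\hat V^k-V\|_{[i]}+o(1).
\end{equation}

Outside $I$, assumption \ref{A2} gives
\begin{align*}
|\hat e^k|\le{}&|e^k|+|b^k(\cdot,Y^k,V)-b(\cdot,\hat Y^k,V)|+|(g^k-g)(\cdot,Y,V)|\\
&+L\big(|Y^k-Y|+|\hat Y^k-Y|\big)+2L\big(|V^k-V|+|\hat V^k-V|\big).
\end{align*}
By (a), for each $s$ we have $b^k(s,\cdot)\to b(s,\cdot)$ and $g^k(s,\cdot)\to g(s,\cdot)$ in probability,
uniformly on compact sets. In view of \eqref{hatY}, the first three terms therefore tend to zero in measure.
They also do so in $L^2$, because $b$ is bounded and $g^k(\cdot,0,0)$ has the law of $g(\cdot,0,0)$. On $I$,
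\eqref{crude} gives
$$|\hat e^k|\le2K+|f(\cdot,Y,V)|+L\big(|\hat Y^k-Y|+|\hat V^k-V|\big),$$
and here the first two terms tend to zero in $L^2(\Omega\times I)$. With \eqref{hatY} and \eqref{hatV} we
conclude that $\|\hat e^k\|_{[i]}\le6L\,\tn{\hat\Theta^k-\Theta}_{[i]}+o(1)$.

By \eqref{chain}, Theorem \ref{noise} applies to $\Theta$ on $[t_i,t_{i+1}]$. It yields
$$\tn{\hat\Theta^k-\Theta}_{[i]}\le C_n\|\hat Y^k_{t_{i+1}}-Y_{t_{i+1}}\|_2
+6C_nL\sqrt h\,\tn{\hat\Theta^k-\Theta}_{[i]}+o(1).$$
We may assume that $h$ was chosen with $6C_nL\sqrt h\le1/2$. Backward induction on $i$ gives
$\hat\Theta^k\to\Theta$, and so $\|Y^k-Y\|\to0$ by \eqref{hatY}. This proves \eqref{goal} and part (i).

\step5 Proof of (ii).

It suffices to treat $n=1$, since further components with generator zero can be added. Let $\tau_1$ be the
first jump time of $X$, and put
$$g(u):=-\int_{\R_0}u\,d\nu,\qquad b(s,y):=\one_{\{s\le\tau_1\}}\big(\sqrt{|y|}\wedge1\big).$$
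As $\nu$ is finite, $g$ is Lipschitz. With $N$ the jump measure of $X$, equation \eqref{bsde} reads
$$Y_t=\xi+\int_t^Tb(s,Y_s)ds-\int_{]t,T]\times\R_0}U_s(x)N(ds,dx).$$
The event that there is no jump is an atom of $\cF_T$. So the value $\xi_0$ of $\xi$ on this event depends
continuously on $\xi\in L^2$. Let $(Y^0,U^0)$ solve the equation with $b=0$; then $Y^0=\xi_0$ before $\tau_1$.
Let $y$ be any solution to
$$y(t)=\xi_0+\int_t^T\big(\sqrt{|y(s)|}\wedge1\big)ds .$$
Then
$$Y_t:=Y^0_t+\one_{\{t<\tau_1\}}(y(t)-\xi_0),\qquad U_t(x):=U^0_t(x)-\one_{\{t\le\tau_1\}}(y(t)-\xi_0)$$
is a solution to \eqref{bsde}. If $-\min(1,T^2/4)<\xi_0<0$, then $y$ vanishes at time $T-2\sqrt{|\xi_0|}>0$.
Going backwards from there, it may stay at zero for any length of time and then become positive. Hence there
are infinitely many solutions. \qed

\appendix
\section{Appendix}

{\bf Davie's inequality.} The following is the second moment case of \cite[Proposition 2.1]{Dav}, after
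scaling.

\begin{thm}\label{davie}
Let $\beta:[0,\tau]\times\R^n\to\R$ be a Borel function with $|\beta|\le1$. Then for all $x\in\R^n$,
$$\E\Big|\int_0^\tau\big(\beta(t,B_t+x)-\beta(t,B_t)\big)dt\Big|^2\le C\tau|x|^2,$$
where $C$ depends at most on $n$. In particular, $\E|\int_0^\tau\nabla\beta(t,B_t)dt|^2\le C\tau$ if $\beta$
has a bounded gradient in the space variable.
\end{thm}

\noindent{\bf Comparison for Lipschitz generators.} We use this special case of \cite[Theorem 3.5]{GS}; see
also \cite{KS}.

\begin{thm}\label{lipcomp}
Let $n=1$, and let $f\le f'$ be predictable and Lipschitz in $(y,z,u)$, with $f(\cdot,0,0)$ and
$f'(\cdot,0,0)$ square integrable. Assume that one of them satisfies \eqref{gamma}. If $\xi\le\xi'$ are in
$L^2$, then the corresponding solutions to \eqref{bsde} satisfy $Y\le Y'$.
\end{thm}

\noindent{\bf Atomless laws.} See \cite[Theorem 27.4]{Sato} and \cite[Theorem 17.41]{Kec}.

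\begin{prop}\label{atoms}
If $\sigma>0$ or $\nu(\R_0)=\infty$, then the law of $X_t$ has no atoms for $t>0$. Any two atomless
probability measures on standard Borel spaces are isomorphic.
\end{prop}

\begin{thebibliography}{99}
\bibitem{BEO} K. Bahlali, M. Eddahbi, Y. Ouknine. Quadratic BSDE with $L^2$-terminal data: Krylov's
estimate, It\^o--Krylov's formula and existence results. \emph{Ann. Probab.} 45 (2017), 2377--2397.

\bibitem{BMO} K. Bahlali, B. Mezerdi, Y. Ouknine. Some generic properties in backward stochastic
differential equations with continuous coefficient. \emph{Monte Carlo Methods Appl.} 7 (2001), 15--19.

\bibitem{BBP} G. Barles, R. Buckdahn, E. Pardoux. Backward stochastic differential equations and
integral-partial differential equations. \emph{Stochastics Stochastics Rep.} 60 (1997), 57--83.

\bibitem{Dav} A. M. Davie. Uniqueness of solutions of stochastic differential equations.
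\emph{Int. Math. Res. Not.} 2007, Art. ID rnm124.

\bibitem{EPQ} N. El Karoui, S. Peng, M. C. Quenez. Backward stochastic differential equations in finance.
\emph{Math. Finance} 7 (1997), 1--71.

\bibitem{FN} E. Feireisl, J. Norbury. Some existence, uniqueness and nonuniqueness theorems for solutions
of parabolic equations with discontinuous nonlinearities. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 119
(1991), 1--17.

\bibitem{GS} C. Geiss, A. Steinicke. Existence, uniqueness and comparison results for BSDEs with L\'evy
jumps in an extended monotonic generator setting. \emph{Probab. Uncertain. Quant. Risk} 3 (2018), Art. 9;
arXiv:1711.01449.

\bibitem{Jia} G. Jia. Some uniqueness results for one-dimensional BSDEs with uniformly continuous
coefficients. \emph{Statist. Probab. Lett.} 79 (2009), 436--441.

\bibitem{JP} G. Jia, S. Peng. On the set of solutions of a BSDE with continuous coefficient.
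\emph{C. R. Math. Acad. Sci. Paris} 344 (2007), 395--397.

\bibitem{Kec} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KS} S. Kremsner, A. Steinicke. $L^p$-solutions and comparison results for L\'evy driven BSDEs in
a monotonic, general growth setting. arXiv:1909.06181.

\bibitem{KP} T. Kruse, A. Popier. BSDEs with monotone generator driven by Brownian and Poisson noises in a
general filtration. \emph{Stochastics} 88 (2016), 491--539.

\bibitem{Kry} N. V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{LLF} Y. Lai, X. Li, S. Fan. Existence and uniqueness on $L^1$ solutions of multidimensional BSDEs
with generators of stochastic one-sided Osgood type. arXiv:2509.11927.

\bibitem{LL} J.-M. Lasry, P.-L. Lions. A remark on regularization in Hilbert spaces.
\emph{Israel J. Math.} 55 (1986), 257--266.

\bibitem{LSM} J.-P. Lepeltier, J. San Mart\'in. Backward stochastic differential equations with continuous
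coefficient. \emph{Statist. Probab. Lett.} 32 (1997), 425--430.

\bibitem{MPY} J. Ma, P. Protter, J. Yong. Solving forward-backward stochastic differential equations
explicitly: a four step scheme. \emph{Probab. Theory Related Fields} 98 (1994), 339--359.

\bibitem{Mao} X. Mao. Adapted solutions of backward stochastic differential equations with non-Lipschitz
coefficients. \emph{Stochastic Process. Appl.} 58 (1995), 281--292.

\bibitem{Par} E. Pardoux. BSDEs, weak convergence and homogenization of semilinear PDEs. In:
\emph{Nonlinear Analysis, Differential Equations and Control}, Kluwer, 1999, 503--549.

\bibitem{PP} E. Pardoux, S. Peng. Adapted solution of a backward stochastic differential equation.
\emph{Systems Control Lett.} 14 (1990), 55--61.

\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge
University Press, 1999.

\bibitem{TL} S. Tang, X. Li. Necessary conditions for optimal control of stochastic systems with random
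jumps. \emph{SIAM J. Control Optim.} 32 (1994), 1447--1475.

\bibitem{Ver} A. Yu. Veretennikov. On strong solutions and explicit formulas for solutions of stochastic
integral equations. \emph{Mat. Sb.} 111(153) (1980), 434--452.

\bibitem{Zv} A. K. Zvonkin. A transformation of the phase space of a diffusion process that removes the
drift. \emph{Mat. Sb.} 93(135) (1974), 129--149.
\end{thebibliography}

\end{document}
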